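\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{recall}[subsection]{Recall}
\newtheorem{observation}[subsection]{Observation}
\newtheorem{notation}[subsection]{Notation}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\T}{\mathcal{T}}
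\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Nf}{N^{\flat}}

\title{A coherence theorem for tetracategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trimble's tetracategories are the explicitly axiomatised weak $4$-categories that follow bicategories and tricategories. We construct the nerve of a tetracategory, and prove that it identifies the localisation of the category of tetracategories at the equivalences with the $\infty$-category of $(4,4)$-categories. We deduce a coherence theorem: the free tetracategory on a globular set is equivalent to the free strict $4$-category. It also follows that tetragroupoids model homotopy $4$-types, and that monoidal tricategories model monoidal $(3,3)$-categories.

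The proof requires no manipulation of Trimble's diagrams. We associate an operad in spaces to any definition of the classical kind, and show that the definition is correct as soon as it is correct for groupoids and its linearised axioms form an exact complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The definition of a bicategory is justified by Mac Lane's coherence theorem \cite{ML}, which derives from a short list of axioms every equation that ought to hold between associativity and unit constraints. There is also a homotopical justification: by theorems of Lack \cite{Lack} and Campbell \cite{Cam}, the localisation of the category of bicategories at the biequivalences is the $\infty$-category of $(2,2)$-categories. In dimension three, the tricategories of Gordon, Power, and Street \cite{GPS} came with a coherence theorem, which Gurski \cite{Gur} extended to a fully algebraic definition. Ferrer \cite{Fer} has shown that tricategories and Gray-categories have the same homotopy category.

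The next definition in this sequence was written down by Trimble in 1995 \cite{Tri}, and is set out in full by Hoffnung \cite{Hof}. A \emph{tetracategory} has hom-tricategories, composition and identity trihomomorphisms, three layers of constraints, and four principal axioms, whose diagrams fill dozens of pages. It has not been known whether these axioms suffice. Hoffnung records the lack of a coherence theorem in \cite[\S1]{Hof}, and to our knowledge tetracategories have not been compared with any homotopical model of weak $4$-categories.

The closest results concern other structures. Stenzel \cite{Ste} proves that equivalence classes of monoidal bicategories, and of their braided, sylleptic, and symmetric variants, correspond to those of $E_k$-algebras in bicategories. Bourke and Lobbia \cite{BL}, following Crans \cite{Cra}, develop semi-strict $4$-categories. The homotopy hypothesis for Grothendieck's $\infty$-groupoids is proved in the preprint \cite{OAI}. There, as in Batanin's definition \cite{Bat}, all coherence cells exist by definition, whereas for tetracategories their existence is the question.

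Our first theorem says that Trimble's definition is correct. Let $\T_4$ be the category of tetracategories and strict morphisms, and let $\Cat_4$ be the $\infty$-category of $(4,4)$-categories, presented for instance by Rezk's $(4,4)$-$\Theta$-spaces \cite{Rez}. A strict morphism is an \emph{equivalence} if it is a triequivalence on homs and is surjective on objects up to equivalence.

\begin{theorema}
There is a nerve functor $N\colon\T_4\lra\Cat_4$, compatible with objects and homs, which exhibits $\Cat_4$ as the $\infty$-categorical localisation of $\T_4$ at the equivalences. In particular, every $(4,4)$-category is equivalent to the nerve of a tetracategory.
\end{theorema}

To prove Theorem A, we study all definitions of the classical kind at once. In such a definition each new constraint is a tritransformation, trimodification, or perturbation, whose source and target are given by formulas in the earlier constraints. We show that every such pair of formulas determines a sphere in an operad, merely because formulas are preserved by strict morphisms. So the definition describes enrichment over a cellular operad in spaces. We then prove that this operad is as highly connected as it should be by testing the definition on two simple classes of homs: groupoids, and the strict $3$-groupoids made from chain complexes. On the first class Trimble's diagrams reduce to Mac Lane's, and on the second to cocycle conditions. We therefore need not reproduce the diagrams; the three features of them that we use are listed in \S\ref{features}.

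Our second theorem is coherence in its traditional form.

\begin{theoremb}
For every $4$-globular set $G$, the canonical morphism from the free tetracategory on $G$ to the free strict $4$-category on $G$ is an equivalence. Hence, if $G$ has no $4$-cells, any two parallel $4$-cells in the free tetracategory on $G$ are equal.
\end{theoremb}

For example, the two outer unit conditions $\sU_{5,1}$ and $\sU_{5,5}$, which are not among Trimble's axioms, hold in every tetracategory. This is the four-dimensional analogue of Kelly's theorem \cite{Kel}.

Our third theorem concerns the \emph{tetragroupoids}, in which every cell of positive dimension is an equivalence, and the \emph{monoidal tricategories}, which are defined in \cite{Hof} as the tetracategories with one object.

\begin{theoremc}
The localisation of the category of tetragroupoids at the equivalences is the $\infty$-category of homotopy $4$-types. The localisation of the category of monoidal tricategories at the equivalences is the $\infty$-category of $E_1$-algebras in $(3,3)$-categories.
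\end{theoremc}

We do not give an explicit definition of a weak morphism of tetracategories; the spaces of weak morphisms are supplied by the localisation.

The paper is organised in the following way. In \S\ref{secpres} we prove a criterion for a functor to be a localisation (Proposition \ref{locprop}). In \S\ref{secweak} we compare trihomomorphisms and their higher cells with mapping spaces (Theorem \ref{dictionary}). In \S\ref{secsig} we construct the operad of a classical definition (Theorem \ref{operadthm}), and in \S\ref{secrec} we prove our recognition theorem (Theorem \ref{recthm}), whose hypotheses we verify for tricategories and tetracategories in \S\ref{sectrimble}. In \S\ref{secmain} we run the argument twice, passing from bicategories to tricategories and then to tetracategories, and obtain Theorems A, B, and C as Corollary \ref{corA}, Theorem \ref{thmB}, and Corollary \ref{corC}.

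\section{Presentations of $\infty$-categories}\label{secpres}

In this section we fix our homotopical and classical notions of higher category, and formulate the relation between them that we shall prove by induction. Large categories are treated as small in a larger universe.

\begin{recall}[$(d,d)$-categories]
Let $\Cat_0$ be the category of sets, and let $\Cat_{d+1}$ be the $\infty$-category of complete $\Cat_d$-enriched $\infty$-categories. We use the following facts from \cite[\S\S5--6]{GH}. Every enriched $\infty$-category $X$ has a fully faithful and essentially surjective completion $X\to\widehat X$, and a functor between complete ones is an equivalence if and only if it is fully faithful and essentially surjective. The $\infty$-category $\Cat_d$ is presentable and cartesian closed, and has $d$-truncated mapping spaces. Its objects with only invertible cells are the $d$-truncated spaces, and the tensor of a space $Z$ with an object $A$ is $\tau_{\le d}Z\times A$. We write $A^\simeq=\Map(1,A)$ for the space of objects of $A$.

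By \cite{Hau,BSP}, $\Cat_d$ is the $\infty$-category of Rezk's $(d,d)$-$\Theta$-spaces. In particular it contains the ordinary category $\Theta_d$ as a dense full subcategory.
\end{recall}

\begin{lemma}\label{basic}
Let $d\ge1$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item The space of endomorphisms of the identity functor of $\Cat_d$ is contractible.
\item For $A,B\in\Cat_d$, a map $S^d\to\Map(A,B)$ is null-homotopic if its evaluation $S^d\to B^\simeq$ at each object of $A$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By density, this space is the set of endomorphisms of the identity functor of $\Theta_d$. Such an endomorphism is the identity on each globe, by induction on dimension. Hence it fixes every cell of every object of $\Theta_d$.

(ii) The diagonal $B\to B^{S^d}$ is fully faithful, because the homs of $B$ lie in $\Cat_{d-1}$, whose mapping spaces are $(d-1)$-truncated. So a functor $A\to B^{S^d}$ factors through the diagonal if it does so on objects.
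\end{proof}

\begin{definition}
Let $\T$ be a category with a terminal object and a class of \emph{fibrations}. Suppose that this class contains the isomorphisms and the maps to the terminal object, that it is closed under composition, and that pullbacks of fibrations exist and are fibrations. Let $\V$ be an $\infty$-category with finite limits. A functor $N\colon\T\to\V$ is a \emph{presentation} if:
\begin{enumerate}[(i)]
\item $N$ preserves the terminal object and pullbacks of fibrations, and
\item for each morphism $u\colon X\to NT$ there is a fibration $p\colon T'\to T$ and an equivalence $NT'\simeq X$ over $NT$.
\end{enumerate}
In (ii) we say that $p$ \emph{realises} $u$.
\end{definition}

Condition (ii) is a form of the approximation property of Waldhausen and Cisinski, and the next proposition is a variant of the results of \cite[\S7.6]{Cis}. We include a proof because we do not assume that $\T$ has factorisations. Its last step follows the pattern of Hinich's key lemma in \cite{Hin}.

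\begin{proposition}\label{locprop}
A presentation $N\colon\T\to\V$ exhibits $\V$ as the localisation of $\T$ at the morphisms that $N$ inverts. The same is true of the pullback of $N$ along any functor $\V'\to\V$.
\end{proposition}

\begin{proof}
We first show that, for a finite poset $I$, a diagram $D\colon I\to\T$, and a morphism $X\to ND$ in $\V^I$, there is a morphism $D'\to D$ with $ND'\simeq X$ over $ND$. For an upward closed $J\subseteq I$ on which $D'$ is defined, and a cone $Z\to D|_J$, write $L(Z,J)$ for the universal object over $Z$ equipped with a lift of the cone to $D'|_J$. We construct $D'$ from the top down, so that each map $D'_j\to L_j:=L(D_j,I_{>j})$ is a fibration.

Suppose this has been done on $J$. If $J'\subseteq J$ is upward closed and $j$ is minimal in $J'$, then $L(Z,J')$ is the pullback of $D'_j\to L_j$ along $L(Z,J'\setminus\{j\})\to L_j$. The same formula holds in $\V$, so by induction these limits exist and are preserved by $N$. Now let $i$ be maximal in $I\setminus J$. An extension to $J\cup\{i\}$ amounts in $\T$ to an object over $L_i$, and in $\V$ to an object over $NL_i$. We take for $D'_i\to L_i$ a fibration realising $X_i\to NL_i$.

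For $\sigma\colon[n]\to\V$, let $\mathcal F_\sigma$ be the $\infty$-category of diagrams $D\colon[n]\to\T$ equipped with an equivalence $ND\simeq\sigma$. It is nonempty, by the above applied over the terminal diagram. Let $f,g\colon I\to\mathcal F_\sigma$ be functors from a finite poset, regarded as diagrams $I\times[n]\to\T$. Realising the diagonal $\sigma\to N(f\times g)$, we get natural transformations $f\leftarrow h\to g$ of functors $I\to\mathcal F_\sigma$. Taking $g$ constant, we see that $f$ is null-homotopic on classifying spaces. By subdivision, every map from a sphere to the classifying space of $\mathcal F_\sigma$ is represented by such an $f$. So $\mathcal F_\sigma$ is weakly contractible.

Let $W_n\subseteq\T^{[n]}$ be the subcategory of morphisms inverted by $N$. The functor $W_n\to\Map([n],\V)$ has fibres $\mathcal F_\sigma$ and its target is a space, so it induces an equivalence $|W_n|\simeq\Map([n],\V)$. By \cite{MG}, the localisation of a relative $\infty$-category is the $\infty$-category associated to the simplicial space $[n]\mapsto|W_n|$. This proves the first statement. The second follows in the same way, since the fibres $\mathcal F_\sigma$ are unchanged by pullback.
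\end{proof}

\subsection{Classical higher categories}
Let $\T_0,\ldots,\T_4$ be the categories of sets, categories, bicategories, tricategories (in the algebraic sense of \cite[Chapter 4]{Gur}), and tetracategories (see \S\ref{trimbledef}). The morphisms are the \emph{strict} ones, which preserve all the structure exactly.

For $T\in\T_d$ with $d\ge1$, we define by recursion the category $hT$ of objects and equivalence classes of $1$-cells. A $1$-cell is an \emph{equivalence} if it is invertible in $hT$, and a higher cell is an equivalence if it is one in its hom. A morphism $f$ of $\T_d$ is an \emph{equivalence} if it is one on each hom and $hf$ is essentially surjective. It is a \emph{fibration} if it is one on each hom and $hf$ is an isofibration. In $\T_0$ the equivalences are the bijections and every map is a fibration.

Along a fibration, an equivalence cell can be lifted exactly, starting from any lift of its source. A \emph{trivial fibration} is a fibration which is an equivalence. It is surjective on objects, surjective on the cells between any parallel pair, and \emph{faithful}, by which we mean injective on parallel $d$-cells.

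\subsection{The inductive statement}\label{inductive}
Let $N\colon\T_1\to\Cat_1$ be the evident functor. For $d\ge2$, consider the following statement.
\begin{itemize}
\item[$(\mathrm N_d)$] There is a presentation $N\colon\T_d\to\Cat_d$ with respect to the above fibrations. Naturally in $T$, there are a map $\operatorname{ob}T\to(NT)^\simeq$ and equivalences $(NT)(x,y)\simeq N(T(x,y))$, which induce an equivalence from $hT$ to the homotopy category of $NT$.
\end{itemize}
The statement $(\mathrm N_2)$ is known. Lack \cite{Lack} proves that the equivalences and fibrations of $\T_2$ belong to a model structure in which every object is fibrant, so the localisation functor of $\T_2$ is a presentation. Campbell \cite[\S8]{Cam} proves that the coherent nerve gives a Quillen equivalence from this model category to that of $(2,2)$-$\Theta$-spaces. By \cite[\S6]{Cam}, the nerve of a bicategory $B$ has the objects and hom-categories of $B$, and has homotopy bicategory $B$.

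\emph{From here to the end of \S\ref{sectrimble}, we fix $d\in\{2,3\}$, assume $(\mathrm N_d)$, and write $\T=\T_d$ and $\V=\Cat_d$.}

\begin{observation}\label{conseq}
The following are immediate from $(\mathrm N_d)$ and its predecessor. Each cell of $T$ determines a cell of $NT$, and one is an equivalence if and only if the other is. A morphism $f$ is an equivalence if and only if $Nf$ is. The functor $N$ preserves finite products and disjoint unions. It sends an ordinary groupoid to the corresponding $1$-type.

For an abelian group $M$ and $2\le m\le d$, let $B^mM\in\T$ be the strict $d$-groupoid with one cell in each dimension below $m$, with $M$ as its $m$-cells, and with only identities above. Then $N(B^mM)$ is an Eilenberg--Mac Lane space, and there is a natural bijection $\pi_mN(B^mM)\cong M$. This bijection is additive, by naturality with respect to $+\colon M\times M\to M$.
\end{observation}

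\section{Weak maps and mapping spaces}\label{secweak}

The data of a tetracategory are weak maps of tricategories and higher cells between them. The aim of this section is to show that these compute the mapping spaces of $\V$. The description of weak maps as strict maps out of a cofibrant replacement is due in this setting to Garner \cite{Gar}; for related results on the higher cells, see Miranda \cite{Mir}.

\subsection{Weak maps and their classifiers}
For $S,T\in\T$, let $\Hom(S,T)$ be the following $d$-globular set, whose $0$-cells we call \emph{weak maps}. If $d=2$, it consists of the pseudofunctors, pseudonatural transformations, and modifications. If $d=3$, it consists of the trihomomorphisms, tritransformations, trimodifications, and perturbations \cite[Chapter 4]{Gur}. It is a functor of $S$ and $T$ with respect to strict morphisms.

A $k$-cell of $\Hom(S,T)$ with $k\ge1$ has a \emph{component} at each object of $S$, which is a $k$-cell of $T$. Let $H(S,T)\subseteq\Hom(S,T)$ be the largest globular subset in which all components are equivalences.

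A $k$-cell of $\Hom(S,T)$ is a family of cells of $T$ subject to equations, so the functor $\Hom(S,-)_k$ is represented by an object $Q_kS\in\T$ given by generators and relations. It follows that $H(S,-)$ preserves the terminal object and pullbacks of fibrations, since equivalences in such a pullback are detected by the two projections.

Let $1^k_S\in H(S,S)_k$ denote the identity weak map, its identity transformation, and so on. These are given by fixed formulas in the constraints of $S$. They are therefore classified by morphisms $\varepsilon_k\colon Q_kS\to S$ which are natural in $S$ and compatible with sources and targets.

Call an object of $\T$ \emph{projective} if every morphism out of it lifts along every trivial fibration.

\begin{lemma}\label{lifting}
Let $p\colon T'\to T$ be a fibration.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item Suppose $p$ is trivial. Then every weak map $S\to T$ lifts to $T'$, and for parallel cells $a,b$ of $\Hom(S,T')$, every cell $pa\to pb$ lifts to a cell $a\to b$. The same holds for $H$. In particular, each $Q_kS$ is projective.
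\item Let $f\colon C\to T$ be a morphism with $C$ projective. Then every lift of $Nf$ along $Np$ is homotopic, as a lift, to $Ng$ for some $g$ with $pg=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lift the data in order of dimension. The axioms are equations between parallel $d$-cells, and $p$ reflects such equations, as well as equivalences.

(ii) The lift is a section of $N(C\times_TT')\to NC$. Realise it by a fibration $E\to C\times_TT'$. Then $E\to C$ is a trivial fibration, and so has a section. The composite $C\to E\to T'$ is as required, because the space of sections of the equivalence $NE\to NC$ is contractible.
\end{proof}

We shall lift data along other fibrations two pieces at a time, by means of the next lemma. It applies in particular to categories and to sets, regarded as bicategories.

\begin{lemma}\label{pairs}
For $i=1,2$, let $p_i\colon B_i'\to B_i$ be a fibration of bicategories. Let $w'\colon B_1'\to B_2'$ and $w\colon B_1\to B_2$ be pseudofunctors which are biequivalences, with $p_2w'=wp_1$. Given objects $x\in B_1$ and $y'\in B_2'$ and an equivalence $e\colon wx\to p_2y'$, there are an object $x'$ over $x$ and an equivalence $e'\colon w'x'\to y'$ over $e$.
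\end{lemma}

\begin{proof}
Choose an equivalence $e_0\colon w'x_0\to y'$, and then an equivalence $g\colon p_1x_0\to x$ with $e\circ wg\cong p_2e_0$. Lift $g$ to an equivalence $g'\colon x_0\to x'$, and choose $e_1\colon w'x'\to y'$ with $e_1\circ w'g'\cong e_0$. Then $p_2e_1\cong e$. Lifting this isomorphism gives $e'$.
\end{proof}

Note that if $e'$ is an equivalence lying over $e$, then any adjoint equivalence $(e,e^\bullet,\eta,\epsilon)$ lifts to one containing $e'$. Indeed, the lemma applied to hom-categories lifts the pair $(e^\bullet,\epsilon)$, and this pair determines the unit.

\begin{proposition}\label{factor}
Let $q\colon T\to S$ be a morphism of $\T$, and let $c\in H(S,T)_k$ satisfy $qc=1_S^k$. Then there is a fibration $p\colon E\to T$ such that $qp$ is an equivalence and $c$ lifts to $H(S,E)_k$.
\end{proposition}

\begin{proof}
We give the proof for $d=3$, assuming the results of this section for $d=2$, and indicate at the end how it shortens for $d=2$. In this proof we use the letters of \cite[Chapter 4]{Gur}. A tricategory has data $\otimes,I,a,l,r,\pi,\mu,\lambda,\rho$; a trihomomorphism has constraints $\chi,\iota,\omega,\gamma,\delta$ and two axioms; a tritransformation has constraints $\Pi,M$ and three axioms; a trimodification has two axioms; a perturbation has one.

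\emph{Step 1.} Let $F\colon S\to T$ be the iterated source of $c$. We construct a tricategory $E$ with the objects of $S$, a strict morphism $p\colon E\to T$, and a lift $\widetilde F$ of $F$. Factor each hom-pseudofunctor of $F$ as
\[
S(x,y)\xrightarrow{\ \widetilde F\ }E(x,y)\xrightarrow{\ p\ }T(Fx,Fy),
\]
where the pseudofunctor $\widetilde F$ is a biequivalence and $p$ is a fibration. (Apply Lack's factorisation to the strict morphism out of $Q_0(S(x,y))$, and use Corollary \ref{classifier} for $d=2$.) Since $qF=1$, each $qp$ is a biequivalence, so each $p$ is faithful.

Composition with $p$ is a fibration on bicategories of pseudofunctors, by the usual transport of structure. We now choose the entries in each column below together, working from left to right, so that they lie over the corresponding data for $T$ and $F$.
\[
\begin{array}{c|ccccccc}
E&\otimes&I&a&l&r&\pi&\mu\\ \hline
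\widetilde F&\chi&\iota&\omega&\gamma&\delta&\text{axiom 1}&\text{axiom 2}
\end{array}
\]
In each column, the lower entry is an equivalence, an isomorphism, or an equation. One of its sides involves only earlier data. On the other side the upper entry (or its adjoint inverse or mate) occurs exactly once, restricted along a product of the biequivalences $\widetilde F$ and composed with earlier cells which are equivalences. This operation $w'$ on the upper entry is a biequivalence in the first two columns, an equivalence of categories in the next three, and a bijection in the last two. So is the corresponding operation $w$ on cells with the same domain and with values in $T$, and $p$ intertwines the two. Lemma \ref{pairs} therefore supplies both entries. Adjoint equivalence structures are lifted as noted above.

It remains to define $\lambda$ and $\rho$ in $E$. Each occurs exactly once in one of the two normalisation axioms, whiskered by an arbitrary $1$-cell. Take that $1$-cell to be $I$. Whiskering by $I$ is a biequivalence, by virtue of $l$ and $r$, so this instance of the axiom has a unique solution in $E$. By the same uniqueness in $T$, the solution lies over the datum of $T$.

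Now $p$ preserves all the data and is faithful, so every axiom for $E$ and $\widetilde F$ follows from the same axiom for $T$ and $F$. The morphism $qp$ is bijective on objects and an equivalence on homs. Finally, we replace $p$ by a fibration realising $Np$. Then $qp$ is still an equivalence, and $F$ still lifts, by Lemma \ref{lifting}(ii) applied to $Q_0S$.

\emph{Step 2.} The fibration $p$ is faithful, since $qp$ is. Let $\theta\colon F\to G$, $m\colon\theta\to\theta'$, and $\sigma\colon m\to m'$ be the iterated sources of $c$ and $c$ itself, as far as they exist. We lift each in turn, together with its target, in the following pairs.
\[
\begin{array}{c|ccccccc}
G&Gx&G_{x,y}&\chi&\iota&\omega&\gamma&\delta\\ \hline
\theta&\theta_x&\theta_{x,y}&\Pi&M&\text{axiom 1}&\text{axiom 2}&\text{axiom 3}
\end{array}
\]
\[
\begin{array}{c|cccc}
\theta'&\theta'_x&\theta'_{x,y}&\Pi&M\\ \hline
m&m_x&m_{x,y}&\text{axiom 1}&\text{axiom 2}
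\end{array}
\qquad\qquad
\begin{array}{c|cc}
m'&m'_x&m'_{x,y}\\ \hline
\sigma&\sigma_x&\text{axiom}
\end{array}
\]
The first column of each table lifts because $p$ is a fibration and the components are equivalences. In every other column, the upper entry occurs exactly once in the boundary of the lower one, whiskered by and composed with earlier cells which are equivalences. So Lemma \ref{pairs} applies as before. The axioms for the lifts of $G$, $\theta'$, and $m'$ hold because $p$ is faithful.

For $d=2$, begin by factoring each hom-functor as an equivalence followed by an isofibration. In the tables, the columns containing axioms disappear, as does the table for $\sigma$, and the modifications in the lower rows become the axioms.
\end{proof}

\begin{corollary}\label{classifier}
Let $W$ be the set of components of the universal cell in $\Hom(S,Q_kS)_k$ and of its iterated sources and targets. For every $Y\in\V$, the map
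\[
(N\varepsilon_k)^*\colon\Map(NS,Y)\lra\Map(NQ_kS,Y)
\]
is an equivalence onto the union of those path components whose functors invert $W$. In particular, $\varepsilon_0$ is an equivalence.
\end{corollary}

\begin{proof}
Let $\ell\colon NQ_kS\to Z$ be the pushout in $\V$ which collapses each cell of $W$ to an identity. By completeness, $\ell$ has the stated property. We have $N\varepsilon_k\simeq v\ell$ for some $v\colon Z\to NS$, and must show that $v$ is an equivalence.

Realise $v$ by a fibration $q\colon T\to S$. By Lemma \ref{lifting}(ii), $\ell\simeq Ng$ for some $g\colon Q_kS\to T$ with $qg=\varepsilon_k$. This $g$ classifies a cell of $H(S,T)$ over $1_S^k$. By Proposition \ref{factor}, $g=pg'$, where $qp$ is an equivalence and $g'$ sends $W$ to equivalences. Thus $Ng'$ factors through $\ell$, and the factorisation is a section of $Np$. Since $Nq\circ Np$ is an equivalence, so are $Np$ and $Nq\simeq v$.
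\end{proof}

\subsection{Realisation of weak maps}\label{realisation}
For a globular set $G$, let $|G|$ be its colimit in spaces. This takes the inclusion of the boundary of the $k$-globe to $S^{k-1}\to D^k$. By Corollary \ref{classifier}, the map $H(S,T)_k\to\Map(NQ_kS,NT)$ factors uniquely through $\Map(NS,NT)$. These factorisations are natural in $k$, $S$, and $T$, and so define a natural map
\[
R\colon|H(S,T)|\lra\Map(NS,NT).
\]
If a weak map $F$ is classified by $g$, then $RF\simeq Ng\circ(N\varepsilon_0)^{-1}$. Hence $RF$ acts on objects as $F$ does, and $Rf\simeq Nf$ for a strict morphism $f$.

\begin{theorem}\label{dictionary}
Let $p\colon T'\to T$ be a fibration and let $0\le k\le d$. Let $a,b$ be parallel $(k-1)$-cells of $H(S,T')$, and let $c\colon pa\to pb$ be a $k$-cell of $H(S,T)$. \textup{(}For $k=0$, only $c$ is given.\textup{)} Then every diagonal filler of the square
\[
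\begin{array}{ccc}
S^{k-1}&\xrightarrow{\ R(a,b)\ }&\Map(NS,NT')\\
\big\downarrow&&\big\downarrow\\
D^k&\xrightarrow{\quad Rc\quad}&\Map(NS,NT)
\end{array}
\]
is homotopic, as a filler, to $Rc'$ for some $c'\colon a\to b$ in $H(S,T')$ with $pc'=c$.
\end{theorem}

\begin{proof}
We argue by induction on $k$. Apply Proposition \ref{factor} to the projection $S\times T\to S$ and the cell $(1_S^k,c)$, and pull $p$ back along the resulting morphism $E\to T$. This reduces us to the case in which $qc=1_S^k$ for some equivalence $q\colon T\to S$.

Let $\phi$ be the given filler. Its value at a point of $D^k$ is a functor $NS\to NT'$ whose composite with $Np$ is an equivalence. Realise this functor by a fibration $p'\colon T''\to T'$, so that $pp'$ is a trivial fibration. Since $D^k$ is contractible, $\phi$ lifts to $\psi\colon D^k\to\Map(NS,NT'')$.

Applying the inductive hypothesis to $p'$ one cell at a time, we lift $(a,b)$ to a parallel pair $(a'',b'')$ in $H(S,T'')$ whose realisation is homotopic, as a lift, to $\psi|_{S^{k-1}}$. After a homotopy of $\psi$ over $\phi$, we may suppose the two agree. By Lemma \ref{lifting}(i), $c$ lifts to a cell $c''\colon a''\to b''$. Both $Rc''$ and $\psi$ fill the same square against the equivalence induced by $pp'$, so they are homotopic as fillers. We take $c'=p'c''$.
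\end{proof}

\section{From classical definitions to operads}\label{secsig}

In this section we say what we mean by a definition of the classical kind, and prove that the data of any such definition are governed by an operad in spaces.

\subsection{Signatures and theories}
A \emph{graph} $K$ consists of a set of objects and, for each pair of objects, a hom $K(x,y)\in\T$. Morphisms of graphs are strict on homs. A morphism is a \emph{local fibration} if it is a fibration on each hom. For a list of objects $x=(x_0,\ldots,x_r)$ with $r\ge0$, put
\[
K[x]=K(x_0,x_1)\times\cdots\times K(x_{r-1},x_r),\qquad K\langle x\rangle=K(x_0,x_r).
\]

A \emph{signature} $\Sigma$ is a finite list of \emph{generators} in order of dimension. We define it together with its category $\Mod(\Sigma)$ of \emph{models}, by recursion. The models of the empty signature are the graphs. A generator $e$ has an arity $r\ge0$, a dimension $0\le k\le d$, and, if $k\ge1$, a \emph{boundary}. The boundary is a rule which assigns a parallel pair of $(k-1)$-cells of $H(K[x],K\langle x\rangle)$ to each model $K$ of the signature $\Sigma_{<k}$ of generators of lower dimension, and each list $x=(x_0,\ldots,x_r)$. It must be natural: for each morphism $f\colon K\to L$, the pairs assigned to $(K,x)$ and to $(L,fx)$ have the same image in $H(K[x],L\langle fx\rangle)$. A model interprets $e$ by a $k$-cell $e_x$ of $H(K[x],K\langle x\rangle)$ with this source and target, for every $x$. A morphism of models is required to preserve the cells $e_x$ in the same sense.

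An \emph{equation} of arity $r$ is a rule which assigns a parallel pair of $d$-cells of $K\langle x\rangle$ to each model $K$ of $\Sigma$, each list $x=(x_0,\ldots,x_r)$, and each object of $K[x]$, and which is preserved by morphisms. A \emph{theory} is a signature with a set of equations. Its \emph{algebras} are the models in which the two sides of each equation agree.

\begin{recall}[categories over an operad]\label{ocat}
By an \emph{operad} we mean a one-coloured non-symmetric $\infty$-operad. For a set $B$, the $\infty$-category $\V^{B\times B}$ of $\V$-graphs with object set $B$ is monoidal under matrix multiplication, and an \emph{$O$-category} is an algebra in it for the operad $O$. Letting the set $B$ vary, we obtain an $\infty$-category $\A_O$, monadic over $\V$-graphs. The free $O$-category on $G$ has homs
\begin{equation}\label{free}
\coprod_{r\ge0}\ \coprod_{x_1,\ldots,x_{r-1}}\tau_{\le d}O(r)\times G[x_0,\ldots,x_r].
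\end{equation}
For the terminal operad, $\A_*$ is the $\infty$-category of $\V$-enriched $\infty$-categories with a set of objects, with no completeness condition. By \eqref{free}, $\A_*\simeq\A_O$ if every $O(r)$ is $d$-connected.

A diagram $X=(X_i)$ of $\V$-graphs has an endomorphism operad. Its space $\End(X)(r)$ consists of the maps $X_i[x]\to X_i\langle x\rangle$ natural in the pair $(i,x)$. Lifts of the diagram to $\A_O$ correspond to operad maps $O\to\End(X)$.

Given $\beta\colon S^{k-1}\to O(r)$, we may \emph{attach a $k$-cell} along $\beta$ by a pushout of operads $O\to O'$. To extend an action of $O$ to $O'$ is to extend the image of $\beta$ over $D^k$. Each space $O'(n)$ is obtained from $O(n)$ by attaching cells of dimension at least $k$.
\end{recall}

\begin{lemma}\label{operations}
Let $U$ be the forgetful functor from $\A_O$ to $\V$-graphs. The action of $O$ induces equivalences $\tau_{\le d}O(r)\simeq\End(U)(r)$.
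\end{lemma}

\begin{proof}
Let $\A_O^{(r)}$ be the $\infty$-category of pairs $(X,x)$, where $x=(x_0,\ldots,x_r)$ is a list of objects of $X$. The functor $\A_O^{(r)}\to\V^r$ taking the homs $X(x_{i-1},x_i)$ has a left adjoint. It sends $(A_1,\ldots,A_r)$ to the free $O$-category on the graph $0\to1\to\cdots\to r$ with these homs. By adjointness and \eqref{free},
\[
\End(U)(r)\simeq\Nat_{A\in\V^r}\bigl(A_1\times\cdots\times A_r,\ \tau_{\le d}O(r)\times A_1\times\cdots\times A_r\bigr).
\]
The space of natural maps to the constant factor is $\tau_{\le d}O(r)$, by evaluation at the terminal object of $\V^r$. The $i$th projection $\V^r\to\V$ has a right adjoint, which puts terminal objects in the other places. Hence the space of natural maps to the factor $A_i$ is the space of endomorphisms of the identity of $\V$, which is contractible by Lemma \ref{basic}(i).
\end{proof}

\begin{theorem}\label{operadthm}
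For every signature $\Sigma$ there is an operad $O$, built from the initial operad by attaching one cell for each generator, of the same arity and dimension, and there is a functor $\Nf\colon\Mod(\Sigma)\to\A_O$. This functor keeps the objects, applies $N$ to the homs, and applies $R$ to the generators. It has the following properties.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $\Nf$ is a presentation with respect to the local fibrations.
\item Let $\Sigma_0$ be an initial segment of $\Sigma$, with operad $O_0$. Let $K$ be a model of $\Sigma$, and let $p\colon E\to K$ be a local fibration of $\Sigma_0$-models. Let $u\colon X\to\Nf K$ be a morphism of $O$-categories whose restriction to $O_0$ is identified with $\Nf p$. Then $E$ extends to a model of $\Sigma$ for which $p$ is a morphism realising $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the empty signature, (i) follows by applying $(\mathrm N_d)$ to each hom, and (ii) is trivial. Suppose the theorem holds for $\Sigma$, and let $\Sigma'$ have one more generator $e$, of arity $r$ and dimension $k$.

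Applying $R$ to the boundary of $e$, and using its naturality, we get a map $S^{k-1}\to\End(U\Nf)(r)$. By Proposition \ref{locprop}, the pullback of $\Nf$ to $\A_O^{(r)}$ is a localisation, so restriction along it does not change spaces of natural transformations. With Lemma \ref{operations}, this gives
\[
\End(U\Nf)(r)\simeq\End(U)(r)\simeq\tau_{\le d}O(r).
\]
As $k-1\le d$, our sphere lifts to a map $\beta\colon S^{k-1}\to O(r)$. Fix such a lift, and let $O'$ be the result of attaching a $k$-cell along it. The discs $R(e_x)$ are natural in $(K,x)$ and extend the image of $\beta$. They therefore define $\Nf\colon\Mod(\Sigma')\to\A_{O'}$.

It suffices to prove (ii) for the segment $\Sigma\subset\Sigma'$. An extension of $\Nf p$ to a morphism of $O'$-categories with target $\Nf K$ consists of a diagonal filler, for each list $x$ in $E$, of the square
\[
\begin{array}{ccc}
S^{k-1}&\lra&\Map(NE[x],NE\langle x\rangle)\\
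\big\downarrow&&\big\downarrow\\
D^k&\lra&\Map(NE[x],NK\langle px\rangle).
\end{array}
\]
Here the top map realises the boundary of $e$ in $E$, and the bottom map realises the restriction of $e_{px}$ to $E[x]$. Theorem \ref{dictionary} provides cells $e_x$ realising these fillers. This proves (ii), and with it the realisation property in (i).

Finally, $H(S,-)$ preserves the terminal object and pullbacks of fibrations, so the terminal model and pullbacks of local fibrations are formed as in graphs. Limits in $\A_{O'}$ are also formed on graphs, so $\Nf$ preserves them.
\end{proof}

\section{A recognition theorem}\label{secrec}

Fix a theory, with signature $\Sigma$ and operad $O$. We have no explicit description of the attaching maps of $O$. In this section we show that none is needed: it is enough to understand two small classes of models. The second class consists of the linear models, which we now define.

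\subsection{Cochains}
Let $n\ge0$. A \emph{coefficient system} is a functor $M$ from the poset of intervals $[i,j]\subseteq\{0,\ldots,n\}$, ordered by inclusion, to abelian groups. (This is a natural system on $[n]$ in the sense of Baues and Wirsching \cite{BW}.) We omit its transition maps from the notation. For $1\le k\le d$, a \emph{$k$-cochain} $\varphi\in C^k(M)$ assigns an element
\[
\varphi_e(x)\in M(x_0,x_r)
\]
to each generator $e$ of dimension $k$ and each list $x_0\le\cdots\le x_r$, where $r$ is the arity of $e$. We define $C^{d+1}(M)$ in the same way, with equations in place of generators.

\subsection{Linear models}
A chain complex $A$ concentrated in degrees $1,\ldots,d$ determines a strict $d$-groupoid $\Gamma A$ with one object. Its $k$-cells are the tuples $(z_1,\ldots,z_k)\in A_1\oplus\cdots\oplus A_k$, with source $(z_1,\ldots,z_{k-1})$ and target $(z_1,\ldots,z_{k-1}+\partial z_k)$. We call $z_k$ the \emph{value} of the cell. Values add under every composition of $k$-cells. If $A$ is a group $M$ in degree $m$, then $\Gamma A=B^mM$.

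Given such a complex $M_\bullet$ of coefficient systems, let $K$ be the graph with objects $0,\ldots,n$ whose hom $K(i,j)$ is $\Gamma M_\bullet(i,j)$ for $i\le j$ and is empty otherwise. For $x_0\le\cdots\le x_r$, addition is a strict morphism $K[x]\to K\langle x\rangle$. (For other lists $K[x]$ is empty, and there is nothing to specify.) For a $k$-cell $z$ of $K\langle x\rangle$, translation by $z$ is a $k$-cell of $H(K[x],K\langle x\rangle)$. Its iterated source and target are addition, its component is $z$, and all its other structure cells are identities. We call these cells, and addition itself, \emph{linear}.

A model on the graph $K$ is \emph{linear} if it interprets every generator by linear cells. The values of the components of its $k$-dimensional generators form a cochain $\varphi^k\in C^k(M_k)$.

\begin{definition}
A \emph{linearisation} of the theory consists of homomorphisms $\delta\colon C^{k-1}(M)\to C^k(M)$ for all $n$ and $2\le k\le d+1$, natural in $M$, such that in every linear model of $\Sigma_{<k}$:
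\begin{enumerate}[(i)]
\item for $1\le k\le d$, the boundary of each generator of dimension $k$ is a pair of linear cells;
\item for $2\le k\le d+1$, and each generator $e$ of dimension $k$ (each equation, if $k=d+1$), the value of the target at $x$ minus the value of the source is $(\delta\varphi^{k-1})_e(x)$.
\end{enumerate}
\end{definition}

\begin{observation}\label{cone}
Given a linearisation, a linear model of $\Sigma_{<k}$ extends to a linear model of $\Sigma_{<k+1}$ with any prescribed values $\varphi^k$ satisfying $\partial\varphi^k=\delta\varphi^{k-1}$. (There is no condition for $k=1$.)

In particular, let $2\le m\le d$ and $\psi\in C^{m-1}(M)$. Consider the complex $M\xrightarrow{1}M$ in degrees $m$ and $m-1$. It carries a linear model of $\Sigma_{<m+1}$ with $\varphi^{m-1}=\psi$, $\varphi^m=\delta\psi$, and all lower values zero. In this model parallel $m$-cells are equal, so $\delta\delta\psi=0$. Thus $C^\bullet(M)$ is a cochain complex, and the model extends to a linear model $L_\psi$ of $\Sigma$. Since the complex $M\to M$ is exact, every nonempty hom of $L_\psi$ is equivalent to the terminal object of $\T$.
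\end{observation}

\begin{theorem}\label{recthm}
Suppose that a theory has the following properties.
\begin{enumerate}[font=\normalfont,label=(\alph*)]
\item Its generators of dimension $0$ are one of arity $2$ and one of arity $0$, called composition and identity.
\item Its models whose homs are ordinary groupoids, with their morphisms, are the bicategories with invertible $2$-cells, with their strict morphisms.
\item It has a linearisation, and $H^m(C^\bullet(M))=0$ for $2\le m\le d$, for all $n$ and all $M$.
\end{enumerate}
Then $\A_*$ is a full subcategory of $\A_O$, and a model $K$ is an algebra if and only if $\Nf K$ belongs to $\A_*$. Hence $\Nf$ restricts to a presentation of $\A_*$ by the category of algebras, with respect to the local fibrations.
\end{theorem}

We assume (a)--(c) for the rest of this section.

\begin{notation}\label{XP}
For $n\ge0$, let $X$ be the free $O$-category on the graph $0\to1\to\cdots\to n$ with terminal homs. By \eqref{free}, $X(i,j)$ is $\tau_{\le d}O(j-i)$ for $i\le j$, and is empty otherwise. Let $P$ be the $O$-category with the same objects whose homs are terminal for $i\le j$ and empty otherwise; its structure is unique. Morphisms between $O$-categories with objects $0,\ldots,n$ will be the identity on objects.

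By freeness, a morphism $X\to Y$ factors through $P$ as soon as there is a morphism $P\to Y$ that meets the path components of the images of the $n$ generators.
\end{notation}

\begin{lemma}\label{emlemma}
Suppose that every $O(r)$ is connected, and let $2\le m\le d$. Let $Y$ be an $O$-category with objects $0,\ldots,n$, such that $Y(i,j)$ is empty for $i>j$ and is an Eilenberg--Mac Lane space of type $(M(i,j),m)$ for $i\le j$. If $m=d$, suppose also that $Y\simeq\Nf E$ for some algebra $E$. Then there is a morphism $P\to Y$.
\end{lemma}

\begin{proof}
Composition induces homomorphisms $M(i,j)\oplus M(j,k)\to M(i,k)$. They are associative and unital because $O$ is connected, so they make $M$ a coefficient system.

Let $O_{<m}$ be the operad of $\Sigma_{<m}$. We can construct a morphism $P\to Y$ of $O_{<m}$-categories cell by cell, since the obstructions for a $k$-cell lie in the groups $\pi_kY(i,j)$, which vanish for $k<m$. So $Y$ is an $O_{<m}$-category whose nonempty homs and operations are pointed.

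Let $K_0$ be the linear model of $\Sigma_{<m}$ with homs $B^mM(i,j)$ and all values zero. It receives a morphism from the linear model with $M=0$, so $\Nf K_0$ is pointed in the same sense. Now $\pi_m$ is a product-preserving equivalence from the $\infty$-category of pointed Eilenberg--Mac Lane spaces of degree $m$ to the ordinary category of abelian groups. An action of $O_{<m}$ in an ordinary category is determined by the action of its $0$-cells, and these act on $\pi_mY$ and on $\pi_m\Nf K_0$ in the same way, by Observation \ref{conseq} and \S\ref{realisation}. Hence $\Nf K_0\simeq Y$ as $O_{<m}$-categories.

By Theorem \ref{operadthm}(ii), applied over the terminal model, $K_0$ extends to a model $K$ of $\Sigma$ with $\Nf K\simeq Y$. The generators of dimension $m$ are linear in $K$, because their structure cells other than the component have dimension greater than $m$ and so are identities. Let $\varphi\in C^m(M)$ be their values.

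We claim that $\delta\varphi=0$. If $m<d$, this holds because $K$ interprets the generators of dimension $m+1$, and their components are identities. If $m=d$, we must show that $K$ is an algebra. Realise the graph of the equivalence $\Nf K\simeq\Nf E$ by a local fibration $E'\to K\times E$. Both projections from $E'$ are bijective on objects and are trivial fibrations on homs. So the equations pass from $E$ to $E'$ by faithfulness, and from $E'$ to $K$ by surjectivity.

By (c), $\varphi=\delta\psi$ for some $\psi$. The projection of the complex $M\to M$ onto its term of degree $m$ induces a morphism of models $L_\psi\to K$, where $L_\psi$ is as in Observation \ref{cone}. Applying $\Nf$ gives $P\simeq\Nf L_\psi\to Y$.
\end{proof}

\begin{proposition}\label{connected}
Every space $O(n)$ is $(d-1)$-connected.
\end{proposition}

\begin{proof}
Write $\tau_{\le m}X$ for the $O$-category obtained by truncating the homs of $X$. If $X\to\tau_{\le m}X$ factors through $P$, then $O(n)\to\tau_{\le m}O(n)$ factors through a point, so $O(n)$ is $m$-connected.

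Let $m=1$. Choose ordinary groupoids representing the homs of $\tau_{\le1}X$. By Theorem \ref{operadthm}(ii), they are the homs of a model $K$ with $\Nf K\simeq\tau_{\le1}X$. By (b), $K$ is a bicategory. Choosing $1$-cells which represent the $n$ generators, we get a strict morphism $L\to K$ from the free bicategory $L$ on $0\to\cdots\to n$. By (b) this is a morphism of models, and by Mac Lane's coherence theorem $\Nf L\simeq P$. So $X\to\tau_{\le1}X$ factors through $P$.

This settles the case $d=2$. For $d=3$, we now apply Lemma \ref{emlemma} to $Y=\tau_{\le2}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recthm}]
Attach a $(d+1)$-cell to $O$ along each homotopy class of maps $S^d\to O(n)$, for all $n$. By Proposition \ref{connected}, the resulting operad has $d$-connected spaces, so its $\infty$-category of categories is $\A_*$. In a $d$-truncated space, the space of extensions of a $d$-sphere over the disc is empty or contractible. Hence $\A_*$ is the full subcategory of $\A_O$ consisting of those $Y$ for which all the action maps
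\begin{equation}\label{action}
O(n)\lra\Map(Y[x],Y\langle x\rangle)
\end{equation}
are zero on $\pi_d$.

Let $K$ be a model, let $x=(x_0,\ldots,x_n)$, and let $f=(f_1,\ldots,f_n)$ be an object of $K[x]$.

Suppose first that $\Nf K\in\A_*$. Since $P$ is free in $\A_*$, the object $f$ determines a morphism $P\to\Nf K$. Realise it by a local fibration $E\to K$. Each $f_i$ is equivalent to an object in the image of the fibration $E(i-1,i)\to K(x_{i-1},x_i)$, and therefore lifts. The hom $E(0,n)$ is equivalent to the terminal object, so its parallel $d$-cells are equal. By naturality, every equation of arity $n$ holds at $f$. Thus $K$ is an algebra.

Suppose conversely that $K$ is an algebra. The object $f$ determines a morphism $X\to\Nf K$. For $i\le j$, factor the map on homs as
\[
X(i,j)\lra Y(i,j)\lra NK(x_i,x_j)^\simeq,
\]
where the first map has $(d-1)$-connected fibres and the second has $(d-1)$-truncated fibres. This factorisation preserves finite products, so it gives morphisms of $O$-categories $X\to Y\to\Nf K$. By Proposition \ref{connected}, $Y(i,j)$ is an Eilenberg--Mac Lane space of degree $d$, whose group is the image of $\pi_dO(j-i)$ in $\pi_d(NK(x_i,x_j)^\simeq)$.

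Realise $Y\to\Nf K$ by a local fibration $E\to K$. A map with $(d-1)$-truncated fibres induces monomorphisms on $d$-fold path spaces, so $E\to K$ is faithful on each hom. Hence $E$ is an algebra. By Lemma \ref{emlemma} and Notation \ref{XP}, $X\to Y$ factors through $P$. So the action map \eqref{action} for $\Nf K$ becomes zero on $\pi_d$ after evaluation at $f$. As $f$ was arbitrary, Lemma \ref{basic}(ii) shows that $\Nf K\in\A_*$.

The last statement follows from Theorem \ref{operadthm}(i), since $\A_*$ is closed under limits in $\A_O$.
\end{proof}

\section{Trimble's definition}\label{sectrimble}

In this section we check the hypotheses of Theorem \ref{recthm} for tricategories ($d=2$) and for tetracategories ($d=3$).

\subsection{The data and axioms}\label{trimbledef}
Trimble names his operations after Stasheff's associahedra $\sK_r$ \cite{Sta} and after unit polytopes $\sU_{r,i}$, in which the $i$th of $r$ arguments is an identity. (Only one identity is ever inserted, in contrast with the unital associahedra of Muro and Tonks \cite{MT}.) A tetracategory \cite{Tri,Hof} is a graph of tricategories with the following \emph{principal} data and axioms.
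\[
\begin{array}{c|l|l|l}
\text{dimension}&\text{kind}&\text{associativity}&\text{units}\\ \hline
0&\text{trihomomorphisms}&\sK_2=\otimes&\sU_{1,1}=I\\
1&\text{tritransformations}&\sK_3&\sU_{2,1},\ \sU_{2,2}\\
2&\text{trimodifications}&\sK_4&\sU_{3,1},\ \sU_{3,2},\ \sU_{3,3}\\
3&\text{invertible perturbations}&\sK_5&\sU_{4,1},\ldots,\sU_{4,4}\\
4&\text{equations}&\sK_6&\sU_{5,2},\ \sU_{5,3},\ \sU_{5,4}
\end{array}
\]
Both $\sK_r$ and $\sU_{r+1,i}$ have arity $r$. A tricategory is similarly a graph of bicategories with the data of the first three rows, subject to the equations $\sK_5$, $\sU_{4,2}$, and $\sU_{4,3}$.

As in \cite{Gur,Hof}, equivalences come with chosen inverses. We list these choices as \emph{auxiliary} generators and equations. A principal generator $e$ of dimension $d-1$ is part of an adjoint equivalence: there are an inverse $e^\bullet$, an invertible unit and counit, and two triangle equations. For $d=3$, a principal generator $e$ of dimension $1$ is part of a biadjoint biequivalence \cite{GurB}: there are an inverse $e^\bullet$, a unit and a counit which are themselves parts of adjoint equivalences, two invertible triangulators, and two swallowtail equations.

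\subsection{What we use of the diagrams}\label{features}
As usual, the published diagrams leave some constraint cells of the homs and of $\otimes$ implicit. The definition is to be read with these restored in one fixed way, so that the pastings are cells of the stated kinds. Nothing below depends on how this is done.

For a list $x=(x_0,\ldots,x_r)$, let $d_ix$ be the list with $x_i$ deleted, and let $s_px$ be the list with $x_p$ repeated. Write $\sK(x)$ for the instance of $\sK_r$ at $x$, and $\sU(x,p)$ for the instance of $\sU_{r+1,p+1}$, which inserts the identity of $x_p$. We use just the following three features of the definitions.
\begin{enumerate}[(T1)]
\item Each boundary, and each side of each equation, is a fixed formula in the data of lower dimension and the operations of the homs.
\item The principal generators of dimension $1$ are the usual associativity and unit constraints. The boundaries of those of dimension $2$ are Mac Lane's pentagon and three triangles.
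\item The principal generators of the next lower dimension occur in the diagrams as follows, each exactly once, possibly whiskered or inverted. The diagram for $\sK(x)$, with $r\ge4$, contains $\sK(d_ix)$ for $0\le i\le r$. The diagram for $\sU(x,p)$, with $r\ge2$, contains $\sK(s_px)$, together with $\sU(d_ix,p-1)$ for $i<p$ and $\sU(d_ix,p)$ for $i>p$.
\end{enumerate}
Here an occurrence means an occurrence of the component. The other faces of these diagrams are naturality cells (Trimble's product cells), constraints of $\otimes$ and of the homs, and auxiliary cells used to form mates. Feature (T3) reflects the rule by which the diagrams are drawn: the faces for $\sK_r$ are the facets of the associahedron, and the diagram for $\sU_{r,i}$ is obtained from that for $\sK_r$ by putting an identity in the $i$th argument and adding one face $\sK_r$ \cite{Hof}.

By (T1), the boundaries and equations are preserved by strict morphisms. So $\T_{d+1}$ is the category of algebras of a theory in the sense of \S\ref{secsig}.

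\begin{lemma}\label{linform}
This theory has a linearisation. The complex $C^\bullet(M)$ has a subcomplex $C_0^\bullet(M)$, isomorphic in each degree to the group of cochains on the principal generators and equations, whose quotient has no cohomology in degrees $2,\ldots,d$. After changing the signs of some coordinates, the differential of $C_0^\bullet(M)$ is given, for $x=(x_0,\ldots,x_r)$, by
\begin{align}
(\delta\varphi)(x)&=\sum_{i=0}^r(-1)^i\varphi(d_ix),\label{dK}\\
(\delta\varphi)(x,p)&=(-1)^r\varphi(s_px)+\sum_{i<p}(-1)^i\varphi(d_ix,p-1)-\sum_{i>p}(-1)^i\varphi(d_ix,p).\label{dU}
\end{align}
Here $\varphi(x)$ and $\varphi(x,p)$ denote the coordinates at $\sK(x)$ and $\sU(x,p)$.
\end{lemma}

\begin{proof}
In a linear model the homs are strict, $\otimes$ is strict, and every structure cell of a generator other than its component is an identity. Hence composites, products, and whiskerings of linear cells are linear, and all naturality and constraint cells have value zero. The value of a pasting is therefore the signed sum of the values of the generators of that dimension which occur in it. These sums define $\delta$, and $\delta\delta=0$ by Observation \ref{cone}.

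For a generator $e$ with a chosen inverse, replace the coordinate $\varphi_{e^\bullet}$ by $t_e=\varphi_e+\varphi_{e^\bullet}$. Since $e$ and $e^\bullet$ have opposite boundaries, $t_e$ vanishes on coboundaries. The unit and counit of $e$ each have one $e$ and one $e^\bullet$ in their boundary. Each triangle equation or triangulator involves the unit and the counit once, and each swallowtail equation involves each triangulator once. So the coordinate $t_e$ and the coordinates at these auxiliary cells form a quotient complex
\[
V\lra V^2\lra V^2\qquad\text{or}\qquad V\lra V^2\lra V^2\lra V^2,
\]
ending in degree $d+1$, where $V=\prod_xM(x_0,x_r)$. The first map has the form $v\mapsto(\pm v,\pm v)$, and each later map has both components of the form $(v,w)\mapsto\pm v\pm w$. As $\delta\delta=0$ for all $M$, these complexes are exact in degrees at most $d$. The map from $C^\bullet(M)$ to their product is surjective, and we let $C^\bullet_0(M)$ be its kernel. It consists of the cochains with $\varphi_{e^\bullet}=-\varphi_e$ for principal $e$ and with all other auxiliary coordinates zero.

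By (T3), the differential of $C_0^\bullet(M)$ has the terms displayed in \eqref{dK} and \eqref{dU}, each with some sign. In degree $2$ the signs are read from the pentagon and the triangles. For instance, \eqref{dU} for $r=2$ and $p=1$ reads $\sK_3+\sU_{2,1}-\sU_{2,2}$.

In each higher degree the signs are forced by $\delta\delta=0$, up to one overall sign for each generator or equation. To see this, take $x$ strictly increasing. In $(\delta\delta\varphi)(x)$, the term with $x_i$ and $x_j$ deleted arises only from the $i$th and $j$th summands, which fixes their relative sign. In $(\delta\delta\varphi)(x,p)$, the associativity term with $x_p$ repeated and $x_i$ deleted arises only from the first summand and the summand indexed by $i$, which fixes their relative sign. The displayed signs satisfy these conditions, and the overall sign is absorbed by changing the sign of the new coordinate.
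\end{proof}

\begin{proposition}\label{trimbleok}
The theories of tricategories and of tetracategories satisfy the hypotheses of Theorem \ref{recthm}.
\end{proposition}

\begin{proof}
Hypothesis (a) is clear. For (b), note that between ordinary groupoids a weak map is a functor, a transformation is a natural isomorphism, and the higher cells are equalities. So the generators of dimension $2$ assert the pentagon and triangle identities, by (T2), and assert that $e^\bullet=e^{-1}$. The generators of higher dimension exist uniquely. The models are thus the bicategories with invertible $2$-cells.

For (c), it suffices by Lemma \ref{linform} to show that every cocycle $\varphi\in C_0^m(M)$ with $2\le m\le d$ is a coboundary. We work in the abelian category of coefficient systems.

Let $B_r(i,j)$ be the free abelian group on the lists $x_0\le\cdots\le x_r$ in $[i,j]$. With the alternating differential, $B_\bullet$ is a resolution of the constant system $\mathbb Z$. Each $B_r$ is a sum of representables, hence projective, and \eqref{dK} is the differential of $\Hom(B_\bullet,M)$. But $\mathbb Z$ also has a projective resolution of length one, given by the cellular chains of the path from $i$ to $j$. So $\Hom(B_\bullet,M)$ is exact in degrees $r\ge2$. The associativity part of $\varphi$ is a cocycle of this complex in degree $m+2$. After subtracting a coboundary, we may therefore suppose that it is zero.

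Let $D_r(i,j)$ be the free abelian group on the pairs $(x,p)$ with $x_0\le\cdots\le x_r$ in $[i,j]$ and $0\le p\le r$. Give $D_\bullet$ the differential defined by the two sums in \eqref{dU}. Each $D_r$ is projective. Splitting a list at its marked entry $v=x_p$ gives an isomorphism of complexes
\[
D_\bullet(i,j)\cong\bigoplus_{i\le v\le j}A(i,v)\otimes A(v,j),
\]
where $A(i,v)$ is the augmented chain complex of the simplex on $[i,v]$, with the lists of $p\ge0$ entries placed in degree $p$. Both factors are contractible. So $D_\bullet$ is an exact complex of projectives which is bounded below, and $\Hom(D_\bullet,M)$ is exact.

The unit part of $\varphi$ is a homomorphism $u\colon D_m\to M$. The cocycle condition says that $u$ vanishes on $\partial(x,p)$ for every generator $(x,p)$ of $D_{m+1}$ with $0<p<m+1$. It then vanishes on the two outer kinds of boundary as well. Indeed, a generator with $p=m+1$ has the form $a\otimes b$ with $b$ of degree $0$. Writing $b=\partial b'$, we have
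\[
\partial(a\otimes b)=\partial a\otimes b=\pm\,\partial(\partial a\otimes b'),
\]
and $\partial a\otimes b'$ is a combination of generators with $p=m$. The case $p=0$ is symmetric. Hence $u=u'\partial$ for some $u'\colon D_{m-1}\to M$, and $\varphi$ is the coboundary of the cochain with unit part $u'$ and associativity part zero.
\end{proof}

\section{The nerve of a tetracategory}\label{secmain}

Assuming $(\mathrm N_d)$, Theorem \ref{recthm} and Proposition \ref{trimbleok} give a presentation
\begin{equation}\label{flagged}
\Nf\colon\T_{d+1}\lra\A_*
\end{equation}
with respect to the local fibrations. We define the \emph{nerve} $NK\in\Cat_{d+1}$ of $K\in\T_{d+1}$ to be the completion of $\Nf K$. In this section we close the induction and prove the theorems of the introduction.

\begin{theorem}\label{mainthm}
The statements $(\mathrm N_3)$ and $(\mathrm N_4)$ hold.
\end{theorem}

\begin{proof}
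Since $(\mathrm N_2)$ holds, it suffices to deduce $(\mathrm N_{d+1})$ from $(\mathrm N_d)$ for $d=2,3$. By construction, $\Nf K$ has the objects of $K$ and the homs $N(K(x,y))$. Its composition is $R(\otimes)$, which acts on objects as $\otimes$ does, so its homotopy category is $hK$. This gives the required compatibilities. It also shows that a fibration is a local fibration $p$ such that $\Nf p$ is an \emph{isofibration}, meaning that it induces one on homotopy categories. Since \eqref{flagged} is a presentation, it remains to prove two statements about $\A_*$.

First, let $p\colon X'\to X$ be an isofibration and let $f\colon Y\to X$ be any morphism. We show that $Y\times_XX'\to Y$ is an isofibration, and that completion preserves this pullback. Given an object $(y,x')$ and an equivalence $e\colon y\to y_1$, lift $fe$ up to homotopy to an equivalence out of $x'$. Together with $e$ and the homotopy, this is an equivalence in the pullback over $e$. Next, the comparison
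\[
Y\times_XX'\lra\widehat Y\times_{\widehat X}\widehat{X'}
\]
is fully faithful, because on both sides the homs are pullbacks of homs. An object of its target is represented by $y$, $x'$, and an equivalence $px'\simeq fy$. Lifting this equivalence along $p$ shows that the comparison is essentially surjective.

Second, let $Z\to\widehat X$ be a morphism of $\Cat_{d+1}$. We show that it is the completion of an isofibration $X'\to X$. Choose a set $B$ with a map to the space $\operatorname{ob}X\times_{\widehat X^\simeq}Z^\simeq$ that meets every path component. Let $X'$ have object set $B$ and homs pulled back from $Z$. Then $X'\to Z$ is fully faithful and essentially surjective. Since $X\to\widehat X$ is fully faithful, the composite $X'\to\widehat X$ lifts to a morphism $X'\to X$, given on objects by the projection. Given $b\in B$ over $x$ and an equivalence $x\simeq x_1$, transport produces a point of the fibre product over $x_1$. Any element of $B$ in its path component is the target of a lift of the equivalence. So $X'\to X$ is an isofibration.
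\end{proof}

\begin{corollary}\label{corA}
The nerve functor $N\colon\T_4\to\Cat_4$ exhibits $\Cat_4$ as the localisation of the category of tetracategories at the equivalences.
\end{corollary}

\begin{proof}
By Theorem \ref{mainthm}, $N$ is a presentation and inverts precisely the equivalences. Apply Proposition \ref{locprop}.
\end{proof}

\subsection{Free tetracategories}
Since all inverses are part of the structure, $\T_d$ is the category of models of an essentially algebraic theory. So every $d$-globular set $G$ generates a free object $F_dG\in\T_d$. It is projective, because maps out of globular sets lift along trivial fibrations. A strict $d$-category is an object of $\T_d$ with identity constraints. There is thus a canonical morphism $F_dG\to F_d^sG$ to the free strict $d$-category on $G$.

\begin{theorem}\label{thmB}
For every $4$-globular set $G$, the canonical morphism $F_4G\to F_4^sG$ is an equivalence. If $G$ has no $4$-cells, then any two parallel $4$-cells of $F_4G$ are equal.
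\end{theorem}

\begin{proof}
The corresponding statement for $F_2$ is the coherence theorem for bicategories \cite[Chapter 2]{Gur}. We pass from $d$ to $d+1$ for $d=2,3$. Let $G$ be a $(d+1)$-globular set. Then $K=F_{d+1}G$ is the free algebra on the graph $A$ with $A(x,y)=F_d(G(x,y))$. Let $X\in\A_*$ be free on the $\V$-graph $NA$, and let $u\colon X\to\Nf K$ be the canonical morphism.

We show that $u$ is an equivalence. Realise it by a local fibration $p\colon E\to K$, and identify $\Nf E$ with $X$. The homs of $A$ are projective. So by Lemma \ref{lifting}(ii), the morphism $A\to K$ lifts to a morphism of graphs $A\to E$ whose image under $N$ is the unit $NA\to X$. This lift extends to a section $s$ of $p$. Then $u\circ\Nf s$ is homotopic to the identity. So is $\Nf s\circ u$, because it restricts to the unit on $NA$.

Now consider the composite $X\to\Nf K\to\Nf F^s_{d+1}G$. By \eqref{free}, and since $R$ agrees with $N$ on strict morphisms, it is given on homs by the canonical map
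\[
\coprod_x\prod_iN\bigl(F_dG(x_{i-1},x_i)\bigr)\lra N\Bigl(\coprod_x\prod_iF_d^sG(x_{i-1},x_i)\Bigr),
\]
where $x$ runs over the lists with the given endpoints. This is an equivalence by the inductive hypothesis and Observation \ref{conseq}. Hence $K\to F_{d+1}^sG$ is bijective on objects and an equivalence on homs.

If $G$ has no $4$-cells, then $F_4^sG$ has only identity $4$-cells. The last statement follows because equivalences are faithful.
\end{proof}

\begin{corollary}
The unit conditions $\sU_{5,1}$ and $\sU_{5,5}$ hold in every tetracategory.
\end{corollary}

\begin{proof}
The two sides of any instance of either condition are the images, under a strict morphism, of two parallel $4$-cells in the free tetracategory on four composable $1$-cells.
\end{proof}

\begin{corollary}\label{corC}
The nerve functor exhibits the $\infty$-category of homotopy $4$-types as the localisation of the category of tetragroupoids at the equivalences. The functor $\Nf$ exhibits the $\infty$-category of $E_1$-algebras in $\Cat_3$ as the localisation of the category of monoidal tricategories at the equivalences.
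\end{corollary}

\begin{proof}
By Theorem \ref{mainthm}, a tetracategory is a tetragroupoid if and only if every cell of its nerve is invertible, that is, if and only if its nerve is a $4$-truncated space. So the first functor is a pullback of the presentation $N$. The $E_1$-algebras in $\Cat_3$ form the fibre of $\A_*$ over a one-element set of objects. So the second functor is a pullback of the presentation \eqref{flagged} for $d=3$. Both statements now follow from Proposition \ref{locprop}.
\end{proof}

\end{document}
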